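# Sharp compactness bounds for static interiors and Buchdahl stars in general relativity and Lovelock theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the sharp compactness bound for static spheres with $\rho,p_r\ge0$ and $p_r+(d-2)p_t\le\Omega\rho$ in every Lovelock theory of order $N$ with non-negative couplings and $d\ge2N+2$. We determine exactly for which $(d,N,\Omega)$ thin shells are optimal at every radius and for all couplings. For $\Omega=1$ this is always so in Einstein–Gauss–Bonnet gravity, and it fails in every dimension for $N\ge5$. In pure Lovelock gravity we also find the sharp bound for $p_t\le k\rho$, and with it the least stress that can support a Buchdahl star.

## 1 Introduction

How compact a static star can be depends on how much stress its matter can carry. Biswas and Singha [1] studied this question for $p_r=0$, $p_t=k\rho$. Their solution reaches the Buchdahl compactness for $k=2$ in general relativity, and for $k=1/2$ in ten-dimensional pure Lovelock gravity of order $N=3$. Its density diverges at the centre as $r^{-2N}$. We ask instead for the optimum over all interiors, and whether it can be approached with a regular centre.

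In Einstein gravity much is known. Buchdahl's bound $2M/R<8/9$ assumes isotropy and a non-increasing density [2]. Andréasson [3] replaced these assumptions by $\rho,p_r\ge0$ and the $d=4$ case of
$$p_r+(d-2)\,p_t\le\Omega\rho ,\tag{1}$$
and found the sharp bound $2M/R\le1-(1+2\Omega)^{-2}$, approached by thin shells. Karageorgis and Stalker [4], building on Bondi [5], gave a short proof for $\Omega=1$ and also treated $p_t\le\rho$. Wright [6] extended these results to Einstein gravity in $d$ dimensions. Collisionless (Vlasov) matter obeys Eq. (1) with $\Omega=1$, and Dadhich [7] has proposed it as the interior of a Buchdahl star.

In Lovelock gravity, compactness limits have been studied for fluids under Buchdahl-type assumptions [8–11]. The anisotropic field equations [12] and the equations for thin shells [13] are also available. To our knowledge, no analogue of Andréasson's theorem has been proved for any $N\ge2$.

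Let $x=1-1/g_{rr}$ denote the compactness, which is $2M/R$ at the surface of a star in general relativity. Section 2 illustrates the method in four dimensions. In Section 3 we show that, for all non-negative Lovelock couplings and $d\ge2N+2$, Eq. (1) implies the sharp bound $x<x_*$, where
$$N\int_0^1v^{N-1}\sqrt{\frac{1-x_*}{1-x_*v}}\;dv=\frac{d-2N-1}{d-2N-1+\Omega}.\tag{2}$$
We then give a necessary and sufficient criterion for thin shells to be optimal at each fixed radius for all couplings. In Section 4 we solve the problem for $p_t\le k\rho$ in pure Lovelock gravity. In the ten-dimensional example of [1], $k=1/2$ can be lowered to any $k>29/136$ with a smooth metric. We also show that Vlasov matter cannot approach a Buchdahl star when $N\ge2$.

The idea of using a barrier function of mass and radial pressure, and of following its level curves to prove sharpness, comes from [4,5]. We set $G$ and the speed of light to one, and take $d\ge4$ and $\Omega,k>0$.

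## 2 Static interior solutions in general relativity

Consider a four-dimensional static sphere with $\rho,p_r\ge0$ and $p_t\le k\rho$. Put $s=\sqrt{1-x}$, let a dot denote $r\,d/dr$, and define
$$U=\frac{x+8\pi r^2p_r}{s},\qquad \eta=U-2(1+2k)(1-s).$$
The Einstein equations give
$$s\dot\eta=16\pi r^2(p_t-k\rho)+2kx-\tfrac12U^2 .\tag{3}$$
Thus $\eta$, which vanishes at a regular centre, can grow only where $U\le2\sqrt{kx}$. Since $x+s^2=1$, at such points $U+2(1+2k)s\le2\sqrt{(1+k)(1+4k)}$. This inequality therefore holds everywhere, and $U\ge x/s$ gives
$$\left(1-\frac{2M}{R}\right)^{-1/2}\le\sqrt{1+4k}\,\left(\sqrt{1+k}+\sqrt k\right).\tag{4}$$
For $k=1$ this is the bound of [4], whose argument we have followed. The solution of [1] has only $\sqrt{1+4k}$ on the right.

Section 4 shows that Eq. (4) is strict and sharp. Setting the left side equal to 3, we find that a Buchdahl star exists exactly when
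$$k>\frac{9\sqrt{33}-25}{64}\approx0.417 .$$

## 3 Static interior solutions in Lovelock theories

### 3.1 Field equations

We write the metric as
$$ds^2=-A(r)dt^2+B(r)dr^2+r^2d\Omega_{d-2}^2,\tag{5}$$
and put $x=1-1/B$, $s=\sqrt{1-x}$, $\psi=x/r^2$, $\varphi=rA'/2A$ and $n=d-2$. A Lovelock theory is specified by the polynomial
$$W(\psi)=\sum_{j=1}^N\alpha_j\psi^j,\qquad\alpha_j\ge0,\quad\alpha_N>0,\quad d\ge2N+1 .$$
It is *pure* if only $\alpha_N$ is non-zero. We exclude the pure theory in $d=2N+1$, whose vacuum exerts no attraction. Define
$$a_j=d-1-2j,\qquad c_j=a_j+\Omega,\qquad b_j=\alpha_jr^{a_j},$$
and let $a,b,c$ stand for $a_N,b_N,c_N$. We also need
$$m=\sum b_jx^j=r^{d-1}W,\qquad D=\sum jb_jx^{j-1},\qquad V=\sum a_jb_jx^j.\tag{6}$$

With constant factors absorbed in the $\alpha_j$, the field equations are [11,12]
$$8\pi r^{d-1}\rho=\dot m=D\dot x+V,\qquad Q\equiv8\pi r^{d-1}p_r=2s^2D\varphi-V.\tag{7}$$
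The conservation law is
$$S\equiv8\pi r^{d-1}(p_r+np_t)=\dot Q+\varphi(\dot m+Q),\tag{8}$$
so Eq. (1) reads $S\le\Omega\dot m$. The equations of [1] correspond to $W=2^{1-N}\psi^N$. Where $m>0$, the effective order $\nu=xD/m$ lies in $[1,N]$, and
$$V=(d-1-2\nu)m,\qquad\varphi=\frac{x}{2\nu s^2}\left(\frac Qm+d-1-2\nu\right).\tag{9}$$
A pair $m(r),Q(r)$ thus determines a solution. If $Q(R)=0$, the solution joins the vacuum exterior $m=2M$ with $A$, $A'$ and $B$ continuous.

By an *interior* we mean a solution with the following properties:

- $0\le x<1$, $\rho\ge0$ and $p_r\ge0$.
- $B$ and $A'$ are continuous and piecewise $C^1$ for $r>0$.
- As $r\to0$, $B$ stays bounded and $m,Q\to0$.

This includes regular centres, hollow shells and the singular solutions of [1]. Our upper bounds need no sign condition on $p_t$, and all our examples have $p_t\ge0$.

Let $r_0\ge0$ be the inner edge of the region $m>0$. In a cavity $Q=2b_1\varphi$, so Eq. (1) gives $\dot Q\le-\varphi Q\le0$ and hence $Q=0$. Thus $m,Q\to0$ at $r_0$ in all cases.

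We shall use the following *barrier principle*. If $Z\to0$ at $r_0$, and $\dot Z<0$ at every $r>r_0$ where $Z\ge0$, then $Z<0$ for all $r>r_0$. Indeed, from a point where $Z\ge0$, the function would increase all the way inward and could not tend to zero.

Next we introduce
$$I_j(x)=\int_0^x\frac{jt^{j-1}}{\sqrt{1-t}}\,dt,\qquad y_j(x)=\frac{x^j}{I_j}-s .\tag{10}$$
Section 6.1 shows that, for $0<x<1$,
$$\frac{1-s}{2}=y_1>y_2>\cdots,\qquad y_j\ge\frac{1-s}{j+1},\qquad2(j+1)\,y_j(s+y_j)\le x .\tag{11}$$
The middle inequality is strict for $j\ge2$. Moreover, $y_j/s$ has positive derivative in $x$ and runs from $0$ to $\infty$.

With the weights $w_j=b_jI_j$, define
$$\omega(r,x)=\frac{\sum a_jy_jw_j}{s\sum w_j},\qquad J=\sum c_jw_j,\qquad K=\sum a_jc_jy_jw_j,\qquad u=\frac{Q+V}{s}.\tag{12}$$
Since $V=\sum a_j(s+y_j)w_j$, we have
$$H\equiv u-J=\frac Qs+(\omega-\Omega)\sum w_j .\tag{13}$$
Substitute $Q=su-V$, $\varphi=u/(2sD)$ and $\dot m+Q=D\dot x+su$ in Eq. (8). The terms in $u\dot x$ cancel, leaving $S=s\dot u-\dot V+u^2/2D$. Direct differentiation gives $\dot V+\Omega\dot m=s\dot J+K$. Therefore
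$$s\dot H=S-\Omega\dot m+K-\frac{(J+H)^2}{2D}.\tag{14}$$

### 3.2 Thin layers

Freeze $r=r_1$ in the coefficients $b_j$. For constants $h$ and $0<\Omega'<\Omega$, consider the curve
$$Q=s\Big[h+(\Omega'-\omega)\sum w_j\Big].\tag{15}$$
Along it $u=h+\sum(a_j+\Omega')w_j$. Hence $dQ/dx=\Omega'D-u/2s$, that is, $dQ/dm=\Omega'-\varphi$.

Take an arc $m_0\le m\le m_1$ of this curve on which $Q\ge0$, with $h=0$ if $m_0=0$. Let $t\in[0,1]$ be linear in $\ln r$ on an interval of length $\delta$ that has $r_1$ as one endpoint. Put $m=m_0+(m_1-m_0)\chi(t)$, where $\chi$ increases from 0 to 1, and keep the same function $Q(m)$. This is an exact solution, and Eq. (8) gives
$$\frac{p_r+np_t}{\rho}=\Omega'+\varphi(r,m)-\varphi(r_1,m)+\varphi\,\frac{Q}{\dot m},\qquad\frac{p_r}{\rho}=\frac Q{\dot m}.\tag{16}$$

Let $l$ be the lowest order present in $W$. Then $x$, $\nu$ and $Q/m$ are smooth functions of $r$ and $m^{1/l}$, also at $m=0$. By Eq. (9), so is $\varphi$. For $\chi=t$ we have $Q/\dot m=O(\delta)$, and therefore
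$$p_r/\rho\to0,\qquad np_t/\rho\to\Omega'$$
uniformly as $\delta\to0$. A thin enough layer thus obeys Eq. (1) and has $p_t\ge0$.

If $m_0=0$ and $Q(m_1)=0$, we take instead $\chi=[1+e^{1/t-1/(1-t)}]^{-1}$. Here $Q\le C\chi(1-\chi)$ for some constant $C$, while $\chi'\ge8\chi(1-\chi)$, so the same limits hold. The metric is then $C^\infty$ everywhere, flat inside the shell and vacuum outside.

Choose $h=0$, $r_1=R$ and $\Omega'=\omega(R,X)$. We obtain a smooth star of radius $R$ and surface compactness $X$, obeying Eq. (1), whenever
$$\omega(R,x)\le\omega(R,X)<\Omega\quad\text{for all }0<x\le X.\tag{17}$$
This also explains $\omega$. It is the ratio $np_t/\rho$ needed by an infinitely thin shell of the given radius and compactness.

### 3.3 A bound for all couplings

Let $d\ge2N+2$, so that $a>0$. Define
$$\Pi(x)=\frac{c\,sI_N}{x^N}-a=\frac{\Omega s-ay_N}{s+y_N}.$$
By the monotonicity of $y_N/s$, we have $\Pi'<0$, and $\Pi$ falls from $\Omega$ to $-a$. Its only zero is the solution $x_*$ of
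$$\omega_N(x_*)=\Omega,\qquad\omega_N\equiv ay_N/s,\tag{18}$$
which is the same as Eq. (2). Differentiation gives
$$x\Pi'=N(\Omega-\Pi)-\frac{x(\Pi+a)}{2s^2}.\tag{19}$$

Now put $Z=Q-m\Pi(x)$. From $S\le\Omega\dot m$ and $m\dot x=x(\dot m-V)/\nu$ we get
$$\dot Z\le\dot m\left(\Omega-\varphi-\Pi-\frac{x\Pi'}{\nu}\right)-\varphi Q+\frac{xV\Pi'}{\nu}.$$
Inserting Eqs. (9) and (19), this becomes
$$\dot Z\le-\frac{\dot m}{\nu}\left[(N-\nu)\Big(\Omega-\Pi+\frac{x}{s^2}\Big)+\frac{xZ}{2s^2m}\right]-\varphi Q+\frac{xV\Pi'}{\nu}.\tag{20}$$
Where $Z\ge0$, the first two terms are non-positive and the last is negative. The barrier principle gives $0\le Q<m\Pi(x)$, and so $x<x_*$.

For sharpness, fix $0<X<x_*$. In the pure theory $\omega=\omega_N$ is increasing, so Eq. (17) holds for every $R$. In general $\omega\le a_1y_1/s$, so there is an $\epsilon>0$, independent of $R$, such that $\omega<\omega_N(X)/2$ for $x\le\epsilon$. On $[\epsilon,X]$ we have $w_j/w_N=O(R^{2(N-j)})$, and $\omega\to\omega_N$ in $C^1$ as $R\to0$. Hence Eq. (17) holds for small $R$. We have proved the following.

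**Result 1.** *In every Lovelock theory of order $N$ with non-negative couplings and $d\ge2N+2$, an interior obeying Eq. (1) has $x<x_*$ at every radius. In each such theory, every value in $(0,x_*)$ is the surface compactness of a smooth star obeying Eq. (1).*

By Eq. (11), the surface redshift $z=1/s-1$ satisfies
$$z<\frac{1}{\sqrt{1-x_*}}-1\le\frac{(N+1)\,\Omega}{d-2N-1}.\tag{21}$$
For $N=1$ the last step is an equality, and we recover the bounds of [3,6]. For $N=2$ we have $I_2=\frac43(1-s)^2(2+s)$, which gives
$$\sqrt{1-x_*}=2\sqrt{\frac{d-5+\Omega}{d-5+4\Omega}}-1 .$$

### 3.4 The bound at a given radius

Several couplings introduce a length scale, so one can ask for the largest mass at a given radius. We again allow $d=2N+1$. The answer depends on the inequality
$$2DK<J^2\qquad(r>0,\ 0<x<1).\tag{22}$$
Section 6.2 shows that Eq. (22) holds in every pure theory. It also shows that Eq. (22) holds for all non-negative couplings if
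$$c_1-\sqrt{c_1\Big(\Omega+\frac{a_1}{2}\Big)}\;\le\;\frac1N\left[c_N+\sqrt{c_N\Big(\Omega+\frac{a_N}{N+1}\Big)}\right].\tag{23}$$

Suppose that Eq. (22) holds. By Eq. (14), $\dot H<0$ wherever $H\ge0$. Also $H\to0$ at $r_0$, because $V\le a_1m$ and $J\le c_1m/s$. Hence $H<0$, and Eq. (13) gives
$$\omega(r,x(r))<\Omega .\tag{24}$$

To solve this inequality for $x$, fix $r$ and consider $Q_0=s(\Omega-\omega)\sum w_j$. It is positive for small $x$ and tends to $-V<0$ as $x\to1$. Both $c_j$ and $a_jy_j$ decrease with $j$, so Chebyshev's sum inequality gives $K\ge s\omega J$. At a zero of $Q_0$ we have $\omega=\Omega$ and $u=J$, and therefore
$$\frac{dQ_0}{dm}=\Omega-\frac{J}{2sD}<\Omega-\frac{K}{sJ}\le0 .$$
So $Q_0$ has exactly one zero $X_*(r)$, and Eq. (24) says that $x<X_*(r)$. Since the zero is simple, Eq. (17) holds for all $X$ slightly below $X_*(R)$. The bound is therefore sharp at every radius.

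Now suppose that Eq. (23) fails. Take $W=\psi+\alpha\psi^N$ with any $\alpha>0$. By Section 6.2, there is a $\psi_0>0$ such that $2DK>J^2$ at $x=r^2\psi_0$ for all small $r$. Choose such a radius $r_a$, small enough that $\omega(r_a,x)<\Omega/2$ for $x\le r_a^2\psi_0$. For $\Omega'$ slightly below $\Omega$, we build a star in three parts.

1. Around a flat cavity, place a thin layer with $h=0$. Let it end at $r_a$ with $\psi=\psi_0$. There $0<Q\le\Omega'm$.

2. On an interval $[r_a,r_b]$, keep $\psi=\psi_0$ and solve $S=\Omega'\dot m$ for $Q$. In the limiting case $\Omega'=\Omega$, we have $H=0$ at $r_a$, and Eq. (14) gives $\dot H>0$ there. We can thus fix $r_b$ so that $Q>0$ and $x<1$ on the interval, and $H(r_b)>0$. Let $h$ be the value of $H(r_b)$ when $\Omega'$ replaces $\Omega$ throughout. By continuity, for $\Omega'$ close to $\Omega$ we still have $Q>0$, and
$$h>(\Omega-\Omega')\sum b_j(r_b)I_j(1).$$
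In this region $Q\le\Omega'm$ and $\dot m=(d-1)m$, so $p_t\ge p_r>0$.

3. From $r_b$, follow a thin layer with this $h$ up to the first zero of $Q$. Such a zero exists because $Q\to-V<0$ as $x\to1$. There Eq. (15) gives $\omega=\Omega'+h/\sum w_j>\Omega$. For small $\delta$ the inequality persists at the true surface $R=r_be^\delta$.

This star obeys Eq. (1), although a thin shell of the same mass and radius would violate it. We have shown the following.

**Result 2.** *Fix $d\ge2N+1$ and $\Omega>0$. The thin-shell inequality (24) holds for all interiors obeying Eq. (1), in all theories of order $N$ with non-negative couplings, if and only if Eq. (23) holds. In that case*
$$2M<R^{d-1}\,W\!\left(X_*(R)/R^2\right),$$
*where $X_*(R)$ is the unique root of $\omega(R,X_*)=\Omega$. This bound is sharp for every $R$.*

For $\Omega=1$, Section 6.3 reduces Eq. (23) to the following list.

| Order $N$ | Dimensions in which thin shells are optimal for all couplings |
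|---|---|
| 1, 2 | all |
| 3 | $d\ge10$ |
| 4 | $d\ge26$ |
| $\ge5$ | none |

If Eq. (23) holds for some $\Omega$, it holds for all larger ones. Thus in Einstein–Gauss–Bonnet gravity, $W=\psi+\alpha\psi^2$, the sharp mass–radius inequality for every $d\ge5$, $\alpha>0$ and $\Omega\ge1$ is
$$\frac{1-s}{2s}\;\frac{3(d-3)R^2+(d-5)\alpha(1-s)(3+s)}{3R^2+2\alpha(1-s)(2+s)}<\Omega,\tag{25}$$
where $s=\sqrt{1-x}$ and $2M=R^{d-3}x+\alpha R^{d-5}x^2$.

## 4 Static interior solutions in pure Lovelock theories

We now take the pure theory with $d\ge2N+2$, and replace Eq. (1) by the weaker condition $p_t\le k\rho$. Put $\Omega=nk$. The solution of [1] has $Q=0$ and the constant compactness
$$x_k=\frac{2N\Omega}{a+2N\Omega}.$$
Define $U=u/b$, $Y=Q/b=sU-ax^N$ and
$$\eta=\frac Hb=U-cI_N=\frac Ys+\mathcal G(x),\qquad\mathcal G=\frac{ax^N}{s}-cI_N .$$
We have
$$\mathcal G'=\frac{Nx^{N-1}}{s}\left(\frac{ax}{2Ns^2}-\Omega\right).\tag{26}$$
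So $\mathcal G$ decreases from zero on $(0,x_k)$. It then increases to infinity, passing through zero at $x_*$.

Since $\dot b=ab$, Eq. (14) becomes
$$s\dot\eta=\frac{8\pi nr^{d-1}}{b}(p_t-k\rho)+F,\qquad F=a(c-1)x^N-(a-1)sU-\frac{U^2}{2Nx^{N-1}}.\tag{27}$$
This reduces to Eq. (3) in general relativity. The function $F$ decreases with $U\ge0$ and vanishes at
$$U_0(x)=Nx^{N-1}\left[\sqrt{(a-1)^2s^2+\frac{2a(c-1)x}{N}}-(a-1)s\right].$$
We define
$$\eta_*=\max_{0\le x\le1}\,\left[U_0(x)-cI_N(x)\right].\tag{28}$$

We first locate this maximum. At $U=cI_N$ we have $F=\Omega x^N+O(x^{N+1})$ for small $x$, so $\eta_*>0$. At $Y=0$ we have $F=ax^N[\Omega-ax/(2Ns^2)]$, so $sU_0-ax^N$ has the sign of $x_k-x$.

For $x\ge x_k$, it follows that $F-Y\ge0$ at $U=U_0$. At $U=cI_N$, on the other hand, $F-Y=(K-J^2/2D)/b<0$ by Eq. (22). Since $F-Y$ decreases with $U$, we get $U_0<cI_N$ for $x_k\le x<1$. The maximum is therefore attained at some $x_0\in(0,x_k)$.

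Let $x_\sharp$ be the unique root of
$$\mathcal G(x_\sharp)=\eta_* ,\tag{29}$$
so that $x_k<x_*<x_\sharp$. Wherever $\eta>\eta_*$, we have $U-U_0\ge\eta-\eta_*$, and Eq. (27) gives
$$\dot\eta\le-\frac{(\eta-\eta_*)^2}{2N}.$$
Followed inward, $\eta$ would then diverge within a finite interval of $\ln r$, which is impossible. A cavity does not affect this argument: for $N\ge2$ we have $\eta=0$ there, and for $N=1$ Eq. (27) remains valid there.

Hence $\mathcal G\le\eta\le\eta_*$, and so $x\le x_\sharp$. Equality would require $Y=0$, $\eta=\eta_*$ and $F<0$. Then $\eta>\eta_*$ just inside that radius, so equality is excluded.

Every surface compactness $X<x_*$ occurs by Result 1. For $x_*\le X<x_\sharp$ we have $0\le\mathcal G(X)<\eta_*$, and we build the star as follows.

1. Take a core of uniform density with $p_r=0$, as in Florides' solution [14], out to $x=x_0$. It is regular at the centre and has $np_t/\rho=ax/(2Ns^2)<\Omega$.

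2. Continue with $x=x_0$ and $p_t=k\rho$. Here $\rho\propto r^{-2N}$ as in [1], but the radial pressure is positive and follows from $s\dot U=F(x_0,U)$. Thus $\eta$ rises from $\mathcal G(x_0)<0$ towards $\eta_*$. Stop when $\eta=\mathcal G(X)+\epsilon$, with $\epsilon>0$ small.

3. Add a thin layer with $\Omega'=\Omega-\epsilon/[I_N(X)-I_N(x_0)]$. Its curve (15) reaches $Q=0$ at $x=X$. Along the curve, $d(Y/s)/dx$ has the sign of $\Omega'-ax/(2Ns^2)$, which decreases with $x$. Hence $Q\ge0$ on $[x_0,X]$.

The thickness of the layer lowers the final compactness by a factor $e^{-a\delta/N}$. We compensate by aiming at $Xe^{a\delta/N}$, which changes $\Omega'$ only by $O(\delta)$. We have proved the following.

**Result 3.** *In pure Lovelock gravity with $d\ge2N+2$, every interior with $p_t\le k\rho$ has $x<x_\sharp$. Every value in $(0,x_\sharp)$ is the surface compactness of a star with a regular centre and $0\le p_t\le k\rho$.*

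For $N=1$ and $k=1$ this is the case treated in [4,6].

We now turn to the Buchdahl star. As in [1], it is defined by the compactness given in [8],
$$X_B=\frac{4N(d-N-1)}{(d-1)^2},\qquad\text{that is,}\qquad s=\frac{a}{d-1}.$$
By Result 1, a Buchdahl star obeying Eq. (1) exists if and only if
$$\Omega>\Omega_B\equiv(d-1)\,y_N(X_B).\tag{30}$$
Eq. (11) gives $2N/(N+1)\le\Omega_B\le N$, and each side has a consequence:

- Since $\Omega_B<n$, every pure theory has smooth Buchdahl stars that obey the dominant energy condition.
- Since $\Omega_B>1$ for $N\ge2$, Vlasov matter stays a finite distance below $X_B$ in every dimension. The picture proposed in [7] therefore does not extend to higher pure Lovelock orders.

If only $p_t\le k\rho$ is required, Result 3 shows that a Buchdahl star exists exactly when $\mathcal G(X_B)<\eta_*$. This is an open condition, and the admissible class grows with $k$, so it has the form $k>k_B$. It already holds at $nk=\Omega_B$, where $\mathcal G(X_B)=0$. Hence $k_B<\Omega_B/n$.

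For $d=3N+1$ we have $X_B=8/9$. There $I_1=4/3$, $I_2=112/81$ and $I_3=544/405$, which give the following values.

| $(N,d)$ | $k$ in [1], singular centre | $\Omega_B$ | Smooth Buchdahl stars exist for |
|---|---|---|---|
| $(1,4)$ | $2$ | $1$, as in [3] | $k>1/2$ |
| $(2,7)$ | $4/5$ | $10/7$ | $k>2/7$ |
| $(3,10)$ | $1/2$ | $29/17$ | $k>29/136$ |

The three solutions of [1] in this table all have $(p_r+np_t)/\rho=4$.

## 5 Discussion

We have extended Andréasson's sharp bound to all Lovelock theories with non-negative couplings and $d\ge2N+2$. The supremum of the compactness depends only on $d$, $N$ and $\Omega$. At a fixed radius, thin shells are optimal for all couplings exactly when Eq. (23) holds. Otherwise a layered star can do better, which does not happen in Einstein gravity. In pure Lovelock gravity the solutions of [1] are never the most compact ones for their value of $k$, since $x_k<x_*<x_\sharp$.

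These results concern equilibrium only, and we have not studied stability. Sharpness is meant within the stated inequalities on the stresses, and we do not derive our examples from a microscopic matter model. In particular, Result 3 places no upper limit on $p_r$. The exact largest mass at a given radius remains open for those couplings for which Eq. (22) fails.

## 6 Appendix

### 6.1 Properties of the functions $y_j$

With $\sigma=\sqrt{1-t}$ in Eq. (10),
$$I_j=2j\int_s^1(1-\sigma^2)^{j-1}d\sigma,\qquad x^j=2j\int_s^1\sigma(1-\sigma^2)^{j-1}d\sigma .$$
Thus $y_j=\langle y\rangle$ is the mean of $y=\sigma-s$ for the weight $(1-\sigma^2)^{j-1}$ on $[s,1]$. In particular, $y_1=(1-s)/2$.

Raising $j$ multiplies the weight by a decreasing function, which lowers the mean. The weight $(1-\sigma)^{j-1}$ has mean $(1-s)/(j+1)$. For $j\ge2$ the remaining factor $(1+\sigma)^{j-1}$ is increasing, which strictly raises the mean. This proves the first two statements of Eq. (11).

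The function $y(1-\sigma^2)^j$ vanishes at both endpoints. Integrating its derivative gives $\langle1-\sigma^2\rangle=2j\langle\sigma y\rangle$, that is,
$$x=(2j+2)\,s\,y_j+(2j+1)\langle y^2\rangle .$$
The density of $y$ is non-increasing, so by Khinchin's representation it is a mixture of uniform densities on intervals $[0,L]$. Hence $\langle y^2\rangle=\langle L^2\rangle/3\ge\langle L\rangle^2/3=\frac43y_j^2$. Since $\frac43(2j+1)\ge2j+2$, the third statement follows.

Finally,
$$\frac{1}{1+y_j/s}=\frac{sI_j}{x^j}=j\int_0^1v^{j-1}\sqrt{\frac{1-x}{1-xv}}\,dv .$$
The right side has negative derivative in $x$ and falls from 1 to 0. This proves the claim about $y_j/s$.

### 6.2 The inequality $2DK<J^2$

Put $e_j=y_j/(1-s)$ and $f_j=2(s+y_j)/(1+s)$. By Eq. (11),
$$2e_j\le f_j\le1,\qquad e_jf_j\le\frac1{j+1},\qquad\text{and hence}\qquad e_j\le\frac{1}{\sqrt{2(j+1)}}.$$
All of these are equalities for $j=1$, and $f_j<1$ for $j\ge2$. Consider the quadratics
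$$q_j(\lambda)=jf_j\lambda^2-2c_j\lambda+a_jc_je_j .$$
Since $D=\sum j(s+y_j)w_j/x$, we have
$$2DK=\Big(\sum jf_jw_j\Big)\Big(\sum a_jc_je_jw_j\Big).$$
Thus $4(J^2-2DK)$ is the discriminant of $\sum w_jq_j$. Eq. (22) holds exactly when this sum is negative for some $\lambda$.

The discriminant of $q_j$ is at least $4\Delta_j^2$, where
$$\Delta_j=\sqrt{c_j\Big(\Omega+\frac{a_j}{j+1}\Big)}>0 .$$
This settles the pure theories, including $N=1$. Now let $N\ge2$ and $\lambda_j^\pm=(c_j\pm\Delta_j)/j$, so that Eq. (23) reads $\lambda_1^-\le\lambda_N^+$.

For $j\ge2$ the larger root of $q_j$ exceeds $\lambda_j^+$, and $\lambda_j^+$ decreases with $j$. The smaller root is at most
$$\frac{a_jc_je_j}{c_j+\Delta_j}\le\frac{a_j}{\sqrt2\left[\sqrt{j+1}+\sqrt{1+j\Omega/c_j}\,\right]}.\tag{31}$$
The right side decreases strictly with $j$ and equals $\lambda_1^-$ at $j=1$. If Eq. (23) holds, we therefore have $q_1(\lambda_1^-)=0$ and $q_j(\lambda_1^-)<0$ for $2\le j\le N$. Since $w_N>0$, Eq. (22) follows.

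Suppose instead that Eq. (23) fails, and choose $\lambda_0$ with $\lambda_N^+<\lambda_0<\lambda_1^-$. As $x\to0$, Eq. (11) gives $f_j\to1$ and $e_j\to1/(j+1)$. Hence
$$q_j\to q_j^0=j(\lambda-\lambda_j^-)(\lambda-\lambda_j^+).$$
At $\lambda_0$ both $q_1^0$ and $q_N^0$ are positive, and their slopes have opposite signs. So for some $\beta>0$, the quadratic $q_1^0+\beta q_N^0$ has a positive minimum at $\lambda_0$.

For $W=\psi+\alpha\psi^N$, choose $\psi_0$ with $\alpha\psi_0^{N-1}=\beta$. Along $x=r^2\psi_0$ we have $w_N/w_1\to\beta$ as $r\to0$. Thus $2DK>J^2$ for small $r$.

### 6.3 The criterion for $\Omega=1$

Eq. (31) shows that $\lambda_1^-$ decreases with $\Omega$, while $\lambda_N^+$ increases with $\Omega$. So Eq. (23) persists when $\Omega$ is raised. For $\Omega=1$ it reads
$$d-2-\sqrt{\frac{(d-1)(d-2)}{2}}\le\frac1N\left[d-2N+\sqrt{\frac{(d-2N)(d-N)}{N+1}}\right].$$
The right side minus the left is concave in $d$. Its slope at infinity is
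$$\frac1N\left(1+\frac{1}{\sqrt{N+1}}\right)-\left(1-\frac1{\sqrt2}\right).$$
This is positive for $N\le4$, so in those cases the difference increases with $d$. The thresholds then follow from five values.

| $(N,d)$ | Left side | Right side | Holds |
|---|---|---|---|
| $(2,5)$ | $3-\sqrt6$ | $1$ | yes |
| $(3,9)$ | $7-\sqrt{28}\approx1.7085$ | $1+1/\sqrt2\approx1.7071$ | no |
| $(3,10)$ | $2$ | $(4+\sqrt7)/3\approx2.215$ | yes |
| $(4,25)$ | $23-\sqrt{276}\approx6.387$ | $(17+\sqrt{357/5})/4\approx6.362$ | no |
| $(4,26)$ | $24-\sqrt{300}\approx6.679$ | $(18+\sqrt{396/5})/4\approx6.725$ | yes |

For $N\ge5$, the right side is at most $\lambda_5^+<\frac15(1+1/\sqrt6)(d-5)<0.282\,(d-5)$. The left side exceeds $d-2-(d-\frac32)/\sqrt2>0.292\,(d-5)$. The criterion therefore fails in every dimension.

## References

[1] S. Biswas and C. Singha, *Looking for static interior solutions of Buchdahl star with $p_r=0$, $p_t=k\rho$ in general relativity and pure Lovelock theories*, arXiv:2305.02768.

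[2] H. A. Buchdahl, *General relativistic fluid spheres*, Phys. Rev. **116** (1959) 1027.

[3] H. Andréasson, *Sharp bounds on $2m/r$ of general spherically symmetric static objects*, arXiv:gr-qc/0702137.

[4] P. Karageorgis and J. G. Stalker, *Sharp bounds on $2m/r$ for static spherical objects*, arXiv:0707.3632.

[5] H. Bondi, *Massive spheres in general relativity*, Proc. R. Soc. Lond. A **282** (1964) 303.

[6] M. Wright, *Buchdahl type inequalities in $d$-dimensions*, arXiv:1506.02858.

[7] N. Dadhich, *On the equilibrium of the Buchdahl star*, arXiv:2212.06745.

[8] N. Dadhich and S. Chakraborty, *Buchdahl compactness limit for a pure Lovelock static fluid star*, arXiv:1606.01330.

[9] M. Wright, *Buchdahl's inequality in five dimensional Gauss–Bonnet gravity*, Gen. Rel. Grav. **48** (2016) 93.

[10] S. Chakraborty and N. Dadhich, *Limits on stellar structures in Lovelock theories of gravity*, arXiv:2005.07504.

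[11] P. Bueno, R. A. Hennigar, Á. J. Murcia and A. Vicente-Cano, *Buchdahl limits in theories with regular black holes*, arXiv:2512.19796.

[12] S. Hansraj, *Static anisotropic stars in Lovelock gravity: Universal closed-form equations*, arXiv:2608.10129.

[13] P. Bueno, P. A. Cano, R. A. Hennigar, Á. J. Murcia and A. Vicente-Cano, *Thin shells in Lovelock and Quasi-topological gravities*, arXiv:2610.18977.

[14] P. S. Florides, *A new interior Schwarzschild solution*, Proc. R. Soc. Lond. A **337** (1974) 529.
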